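\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PD}{\mathit{PD}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\Pa}{Pa}

\title{A Short Proof of the Formula for the\\ Maximum Likelihood Threshold of a Path Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian linear structural equation model is specified by a path
diagram, a graph with directed and bidirected edges. Drton, Fox, K\"aufl
and Pouliot read off from this graph the number of observations needed
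for the likelihood to be almost surely bounded, and showed that with
fewer observations it is almost surely unbounded. We give a short proof
of both assertions for all path diagrams, with or without feedback loops.
Boundedness follows from one trace inequality. Unboundedness follows by
taking the error covariance matrix to be a rescaled graph Laplacian plus
a small multiple of the identity. Apart from the fact that a nonzero
polynomial vanishes only on a null set, the proof needs nothing beyond
basic linear algebra.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear structural equation model describes a random vector
$X=(X_1,\dots,X_p)^T$ by one equation for each of its coordinates.
Without intercepts, the equations are
\[
  X_j=\sum_{i\ne j}\lambda_{ij}X_i+\epsilon_j,\qquad j=1,\dots,p,
\]
where $\epsilon\sim\mathcal N(0,\Omega)$. Collect the coefficients in a
matrix $\Lambda=(\lambda_{ij})$ with zero diagonal. When $I-\Lambda$ is
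invertible, the solution is centered Gaussian with covariance matrix
\begin{equation}\label{eq:sigma}
  \Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\end{equation}

Prescribed zeros in $\Lambda$ and $\Omega$ can keep the likelihood
bounded when there are far fewer observations than variables.
\citet{DFKP} found exactly how many observations this takes. Their
formula extends the classical one for directed acyclic graphs, where the
likelihood splits into separate regressions \citep{Lauritzen}. The
parallel question for undirected graphs is treated by \citet{Buhl},
\citet{Uhler} and \citet{GS}, and \citet{Bernstein} surveys both
settings. The only earlier proof of the general formula that we know of
is the original one. The purpose of this paper is to give a simpler one.

\subsection*{Background}

A \emph{path diagram}, or \emph{mixed graph}, $\G=(V,D,B)$ consists of
nodes $V=\{1,\dots,p\}$, a set $D$ of directed edges $i\to j$, and a set
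$B$ of bidirected edges $i\bi j$. Each edge joins two distinct nodes.
Directed cycles are allowed, and two nodes may be joined by edges of both
kinds. Throughout, $C_1,\dots,C_l$ is the partition of $V$ into the
connected components of the bidirected part $(V,\emptyset,B)$. For
$A\subseteq V$, put
\[
  \Pa(A)=A\cup\{k\in V: k\to i\in D\text{ for some }i\in A\}.
\]

Write $\R^D_{\rm reg}$ for the set of real $p\times p$ matrices $\Lambda$
such that $I-\Lambda$ is invertible and $\lambda_{ij}\ne0$ only if
$i\to j\in D$. Write $\PD(B)$ for the set of positive definite
$p\times p$ matrices whose nonzero off-diagonal entries all lie on edges
of $B$. The model $\PD(\G)$ consists of the matrices \eqref{eq:sigma}
with $\Lambda\in\R^D_{\rm reg}$ and $\Omega\in\PD(B)$. The \emph{support}
of a vector is the set of indices of its nonzero coordinates.

\subsection*{Maximum likelihood threshold}

Let the rows of $\X\in\R^{n\times p}$ be $n\ge1$ independent observations
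from an absolutely continuous distribution on $\R^p$, and let
$S=\frac1n\X^T\X$. Up to an additive constant and a positive factor, the
log-likelihood of the centered model and its supremum are
\[
  \ell(\Sigma\,|\,S)=-\log\det\Sigma-\trace(\Sigma^{-1}S),
  \qquad
  \hat\ell(\G\,|\,S)=\sup_{\Sigma\in\PD(\G)}\ell(\Sigma\,|\,S).
\]
The \emph{maximum likelihood threshold} $\mlt_0(\G)$ is the least
$N\ge1$ such that, for every $n\ge N$, this supremum is finite almost
surely (a.s.).

We say that $\X$ is in \emph{general position} if any $n$ or fewer of its
columns are linearly independent. This holds a.s. Indeed, each of the
finitely many minors of $\X$ is a nonzero polynomial in the entries, and
the zero set of a nonzero real polynomial has Lebesgue measure zero
\citep{Okamoto}. Probability enters the proof only here.

\subsection*{Main result}

We prove Theorem~2 of \citet{DFKP}, which reads as follows.

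\begin{theorem}\label{thm:main}
For every mixed graph $\G$,
\[
  \mlt_0(\G)=m,\qquad\text{where}\quad m=\max_{1\le j\le l}|\Pa(C_j)|.
\]
For every sample size $n<m$, we have $\hat\ell(\G\,|\,S)=\infty$ a.s.
\end{theorem}

Since general position holds a.s., it suffices to show that every fixed
matrix $\X$ in general position satisfies
\begin{equation}\label{eq:dichotomy}
  \hat\ell(\G\,|\,S)<\infty\quad\Longleftrightarrow\quad n\ge m.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
    v/.style={circle,draw,fill=gray!20,inner sep=3pt}]
  \foreach \k in {1,...,5} {\node[v] (n\k) at (1.9*\k,0) {\k};}
  \draw[->] (n1) -- (n2);
  \draw[->] (n2) -- (n3);
  \draw[->] (n3) -- (n4);
  \draw[->] (n4) -- (n5);
  \draw[->] (n5) to[bend left=25] (n1);
  \draw[<->] (n2) to[bend left=45] (n3);
  \draw[<->] (n3) to[bend left=45] (n4);
\end{tikzpicture}
\caption{A cyclic mixed graph on five nodes with threshold four.}
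\label{fig:example}
\end{figure}

\begin{example}\label{ex:graph}
In Figure~\ref{fig:example}, the bidirected components are $\{1\}$,
$\{2,3,4\}$ and $\{5\}$. Applying $\Pa$ gives $\{1,5\}$, $\{1,2,3,4\}$
and $\{4,5\}$, so $m=4$.
\end{example}

\begin{remark}
If the mean is unknown, then $S$ is replaced by the centered sample
covariance matrix, and \eqref{eq:dichotomy} gives the threshold $m+1$.
For $n\ge2$, the centered matrix equals $\frac1n(H\X)^T(H\X)$, where the
rows of $H$ are an orthonormal basis of the hyperplane orthogonal to
$(1,\dots,1)\in\R^n$. The $(n-1)\times p$ matrix $\sqrt{(n-1)/n}\,H\X$
has a density, so \eqref{eq:dichotomy} a.s.\ applies to it. For $n=1$,
the centered matrix is zero and the likelihood diverges along
$\Sigma=tI$ as $t\downarrow0$.
\end{remark}

\subsection*{Outline}

Sections~\ref{sec:upper} and~\ref{sec:lower} each prove one direction of
\eqref{eq:dichotomy}. Section~\ref{sec:discussion} compares the argument
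with the original proof and identifies the ideas taken from earlier work.

\section{Upper bound from a trace inequality}\label{sec:upper}

Every inverse covariance matrix in the model has a factor with sparse
columns, and on sparse vectors the quadratic form of $S$ is bounded below
by a positive multiple of the squared norm.

\begin{theorem}\label{thm:upper}
If $\X$ is in general position and $n\ge m$, then
$\hat\ell(\G\,|\,S)<\infty$.
\end{theorem}

\begin{proof}
By general position, the principal submatrices of $S$ indexed by
$\Pa(C_1),\dots,\Pa(C_l)$ are positive definite. Let $\delta>0$ be the
least of all their eigenvalues.

Take $\Sigma\in\PD(\G)$ as in \eqref{eq:sigma}. Then $\Sigma^{-1}=WW^T$
with $W=(I-\Lambda)\Omega^{-1/2}$. The matrix $\Omega$ is block diagonal
with blocks $C_1,\dots,C_l$, and hence so is $\Omega^{-1/2}$. For
$i\in C_j$, the $i$th column $w_i$ of $W$ is therefore a linear
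combination of the columns of $I-\Lambda$ indexed by $C_j$, and its
support lies in $\Pa(C_j)$. Thus
\begin{equation}\label{eq:trace}
  \trace(\Sigma^{-1}S)=\sum_{i=1}^p w_i^TSw_i
  \;\ge\;\delta\sum_{i=1}^p\|w_i\|^2=\delta\trace(\Sigma^{-1}).
\end{equation}
In terms of the eigenvalues $\kappa_1,\dots,\kappa_p>0$ of $\Sigma^{-1}$,
we obtain
\begin{equation}\label{eq:bound}
  \ell(\Sigma\,|\,S)\;\le\;\sum_{i=1}^p(\log\kappa_i-\delta\kappa_i)
  \;\le\;-p(1+\log\delta),
\end{equation}
because $\log\kappa-\delta\kappa$ is largest at $\kappa=1/\delta$.
\end{proof}

\section{Lower bound from a graph Laplacian}\label{sec:lower}

Below the threshold, the data satisfy a linear relation on some set
$\Pa(C_j)$. We choose $\Lambda$ to turn it into a relation among the
residuals on $C_j$, and then let $\Omega$ become singular in exactly that
direction.

\begin{theorem}\label{thm:lower}
If $\X$ is in general position and $n<m$, then
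$\hat\ell(\G\,|\,S)=\infty$.
\end{theorem}

\begin{proof}
Fix a component $C=C_j$ for which $P=\Pa(C)$ has more than $n$ elements.

\emph{The relation.} Any $n$ columns of $\X$ span $\R^n$, so each column
indexed by $P$ is a linear combination of the other such columns. Hence,
for each $i\in P$, some vector in $\ker\X$ has its support in $P$ and its
$i$th coordinate nonzero. A real vector space is not a finite union of
proper subspaces, so some $q\in\ker\X$ has support exactly $P$. Let $u$
agree with $q$ on $C$ and be zero elsewhere.

\emph{The coefficients.} For each $k\in P\setminus C$, select one edge
$k\to i\in D$ with $i\in C$ and put $\lambda_{ki}=-q_k/q_i$. Set all
other entries of $\Lambda$ to zero. Then $(\Lambda u)_k$ equals $-q_k$
for $k\in P\setminus C$ and is zero for all other $k$. So
$(I-\Lambda)u=q$, and
\begin{equation}\label{eq:residual}
  \X(I-\Lambda)u=0.
\end{equation}
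The selected edges all lead from $V\setminus C$ into $C$, which gives
$\Lambda^2=0$. In particular, $\det(I-\Lambda)=1$ and
$\Lambda\in\R^D_{\rm reg}$.

\emph{The error covariances.} Let $L$ be the symmetric positive
semidefinite matrix with
\begin{equation}\label{eq:laplacian}
  x^TLx=\sum_{\substack{i\bi j\in B\\ i,j\in C}}
  \Big(\frac{x_i}{q_i}-\frac{x_j}{q_j}\Big)^2+\sum_{i\notin C}x_i^2,
  \qquad x\in\R^p.
\end{equation}
Cross terms occur only on edges of $B$, so $L+tI\in\PD(B)$ for all $t>0$.
As $C$ is connected, the form vanishes precisely when $x_i/q_i$ is
constant on $C$ and $x$ is zero outside $C$, that is, when $x$ is a
multiple of $u$. Thus $L$ has an orthonormal eigenbasis
$v_1=u/\|u\|,v_2,\dots,v_p$ with eigenvalues $d_1=0$ and
$d_2,\dots,d_p>0$.

\emph{The likelihood.} For
$\Sigma_t=(I-\Lambda)^{-T}(L+tI)(I-\Lambda)^{-1}\in\PD(\G)$, this basis
gives
\[
  \ell(\Sigma_t\,|\,S)
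  =-\sum_{k=1}^p\left[\log(d_k+t)
    +\frac{\|\X(I-\Lambda)v_k\|^2}{n\,(d_k+t)}\right].
\]
By \eqref{eq:residual}, the bracket with $k=1$ equals $\log t$. The other
brackets have finite limits as $t\downarrow0$. Therefore
$\ell(\Sigma_t\,|\,S)=-\log t+O(1)\to\infty$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} establish
\eqref{eq:dichotomy}, and Theorem~\ref{thm:main} is proved.

\begin{example}
Take the graph of Example~\ref{ex:graph}, the component $C=\{2,3,4\}$,
and the three observations
\[
  \X=\begin{pmatrix}1&1&0&0&1\\1&0&1&0&2\\1&0&0&1&3\end{pmatrix}.
\]
We may use $q=(-1,1,1,1,0)^T$. The only nonzero coefficient is then
$\lambda_{12}=1$, and
\[
  L=\begin{pmatrix}
    1&0&0&0&0\\0&1&-1&0&0\\0&-1&2&-1&0\\0&0&-1&1&0\\0&0&0&0&1
  \end{pmatrix}.
\]
The middle block is the usual Laplacian of the path $2\bi3\bi4$. The
eigenvalues of $L$ are $0,1,1,1,3$, and
\[
  \ell(\Sigma_t\,|\,S)=-\log t-3\log(1+t)-\log(3+t)
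  -\frac{13}{2(1+t)}-\frac{1}{2(3+t)}.
\]
\end{example}

\section{Discussion}\label{sec:discussion}

Several ideas above come from \citet{DFKP}, whose arXiv version we use
for comparison. They are the decomposition into bidirected components,
the use of the least eigenvalues of the submatrices of $S$ indexed by the
sets $\Pa(C_j)$, the kernel vector of full support, and the selection of
one outgoing edge for each parent outside a component. The simplification
lies in the steps that connect these ideas to the likelihood.

For the upper bound, the original proof completes each bidirected
component to a clique, checks that the residual covariance matrices are
nonsingular, and maximizes over $\Omega$. It then controls
$\det(I-\Lambda)$ with a block Hadamard inequality and bounds a product
of ratios of determinants. Inequality \eqref{eq:trace} replaces all of
these steps. The determinant of $\Sigma$ is never factored, so feedback
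loops need no attention.

For the lower bound, the original proof first treats connected bidirected
graphs. It orders the nodes so that all final segments are connected,
builds a positive definite matrix row by row, and deforms it using the
Woodbury identity and the matrix determinant lemma. General graphs are
then reached through monotonicity under subgraphs and a model equivalence
theorem of \citet{DR}. Here, formula \eqref{eq:laplacian} replaces the
ordering, the recursion and the two matrix identities. The equation
$(I-\Lambda)u=q$ replaces the reduction to bidirected graphs, including
the equivalence theorem.

The two devices that achieve this are standard in other settings. A
matrix $WW^T$ for which each column of $W$ has at most $m$ nonzero
entries has factor width at most $m$ in the sense of \citet{BCPT}.
Inequality \eqref{eq:trace} is the elementary computation behind the
duality between such matrices and those with positive semidefinite
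$m\times m$ principal submatrices; see \citet{PP}. The link between
connectivity and the kernel of a Laplacian is classical \citep{Fiedler}.
Matrices with the zero pattern of a graph and a prescribed null vector
appear, for instance, in \citet[Section~3.1]{LS}, and \citet{DY} build
positive semidefinite matrices with prescribed zeros from sparse rank-one
terms.

Finally, \eqref{eq:bound} bears on the question of \citet{DFKP} of when
the supremum is attained. The function $\log\kappa-\delta\kappa$ is
bounded above and tends to $-\infty$ at both ends of $(0,\infty)$. Under
the assumptions of Theorem~\ref{thm:upper}, the eigenvalues along any
maximizing sequence thus stay in a compact subset of $(0,\infty)$. The
supremum is consequently attained at a positive definite matrix in the
closure of $\PD(\G)$. The argument does not decide whether such a matrix
can be found in $\PD(\G)$ itself.

\end{document}
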